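\documentclass[12pt]{amsart}
\usepackage[margin=1.17in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\ide}{\mathit{id}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uu}{\underline{u}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conclusion}[theorem]{Conclusion}

\title[Schubert varieties and LS-paths]{Schubert varieties and LS-paths: the fan of monoids without a character formula}
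\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiriv\`i, Fang and Littelmann identified the fan of monoids of the Seshadri stratification of a Schubert variety with the set of LS-paths. We give a short proof, valid in every characteristic and for every linearization of the Bruhat order. It rests on two observations: (1) certain ratios of extremal functions have roots, and (2) a Frobenius splitting divides values by $p$. The LS-path character formula is not used; it comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{LS-paths and vanishing orders}
Lakshmibai-Seshadri paths, or LS-paths, arose from the standard monomial theory of Lakshmibai, Musili and Seshadri. Littelmann proved that they compute the characters of Demazure modules \cite{L2}, and he attached a basis to them by means of quantum groups at a root of unity \cite{L1}.

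The Seshadri stratifications of Chiriv\`i, Fang and Littelmann \cite{CFL} give these paths a geometric meaning. A function on the cone over a Schubert variety has a sequence of vanishing orders along each maximal chain of Schubert subvarieties. Taking the least of these sequences defines a quasi-valuation $\V$, whose image $\Gamma$ is called the fan of monoids. The main theorem of \cite{CFL2} (Theorem~4.6 there) says that $\Gamma$ is the set $\LS^+$ of LS-paths, so that the stratification is normal and balanced.

\subsection{The earlier proofs}
The hard inclusion is $\LS^+\subseteq\Gamma$, which asks for functions with prescribed vanishing orders. In \cite{CFL3} they are supplied by the quantum group basis of \cite{L1}. In \cite{CFL2} the opposite inclusion is proved, and the two sets are then counted with the LS-path character formula. That formula needs the theory of root operators on paths and Demazure's character formula. The Frobenius splitting of Schubert varieties is part of that approach too, as explained in \cite[Conclusion~5.5]{CFL2}, where the authors ask for a proof that avoids the character formula.

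\subsection{A direct construction}
We keep the Frobenius splitting and drop the path model and both character formulas. The argument has three steps.

First, if two Schubert varieties $X(\sigma)\supseteq X(\kappa)$ are joined by a chain whose bonds are all divisible by $n$, then the ratio $f_\sigma/f_\kappa$ of their extremal functions is an $n$--th power on $X(\sigma)$. This gives $\Gamma\subseteq\LS^+$, and it also shows that all large multiples of an LS-path lie in $\Gamma$. Second, in characteristic $p$ the splitting turns a function of value $p\ua$, with $\ua$ an LS-path, into a function of value $\ua$. Starting from $p^k\ua$ we thus reach $\ua$. Third, characteristic zero follows because the rank of an integer matrix cannot increase modulo $p$.

Beyond the basic properties of the Bruhat decomposition, we quote only the three textbook facts listed in Section~\ref{sub:schubert}. What we need about the quasi-valuation is proved in Section~\ref{sub:quasi}.

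\subsection{Sources of the ideas}
The statements of Section~\ref{sub:quasi} are essentially special cases of results in \cite{CFL,CFL2}. For a single covering relation the root of $f_\sigma/f_\kappa$ appears in \cite{CFL2}, where it comes from a weight multiplicity computation and is used as in Lemma~\ref{lem:lattice} below. Our proof for longer chains combines a lifting argument familiar from \cite{L2,L3} with the two charts that underlie the parametrizations of Marsh and Rietsch \cite{MRi}. The idea of extracting a root of a monomial by a Frobenius map is Littelmann's \cite{L1}. His quantum Frobenius map handles arbitrary denominators; once the roots of $f_\sigma/f_\kappa$ are available, the ordinary splitting at a single prime is enough. The second step is a version for valuations of the principle that split varieties are weakly normal \cite[Section~1.2]{BK}.

\section{The stratification and its quasi-valuation}

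In this section we recall the setting of \cite{CFL2} and prove the basic properties of $\V$.

\subsection{Schubert varieties}\label{sub:schubert}
Let $G$ be a simply connected semisimple group over an algebraically closed field $\K$, with maximal torus $T$, Borel subgroup $B\supseteq T$ and Weyl group $W$. Let $\lambda$ be a dominant weight, $V(\lambda)=V_\Z(\lambda)\otimes\K$ the Weyl module, and $G/Q\subseteq\mathbb P(V(\lambda))$ the orbit of the highest weight line. For $\sigma\in W/W_Q$ let $X(\sigma)$ be the Schubert variety, $\hat X(\sigma)$ the cone over it and $R(\sigma):=\K[\hat X(\sigma)]$. The \emph{extremal function} $f_\sigma$ is the non-zero linear form of weight $-\sigma(\lambda)$ on $V(\lambda)$, unique up to a scalar.

We write $\kappa\lessdot\sigma$ for a covering in the Bruhat order. The function $f_\sigma$ vanishes identically on $X(\eta)$ if and only if $\eta\not\geq\sigma$, and its zero set in $X(\sigma)$ is the union of the divisors $X(\kappa)$, $\kappa\lessdot\sigma$. We use the following classical results.

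\begin{itemize}
\item[(A)] \emph{Projective normality} (\cite{RR}, \cite[Sections~3.1 and 3.2]{BK}). The ring $R(\sigma)$ is integrally closed and equals $\bigoplus_{d\geq0}H^0(X(\sigma),\mathcal O(d))$.
\item[(B)] \emph{Chevalley's formula} \cite{Che}. For $\kappa\lessdot\sigma$ let $\nu_{\sigma,\kappa}$ be the order of vanishing along $\hat X(\kappa)\subset\hat X(\sigma)$, and let $b_{\sigma,\kappa}:=\nu_{\sigma,\kappa}(f_\sigma)$ be the \emph{bond}. Then $\kappa(\lambda)-\sigma(\lambda)$ is $b_{\sigma,\kappa}$ times a root.
\item[(C)] \emph{Frobenius splitting} (\cite{MR}, \cite[Theorem~2.2.5]{BK}). In characteristic $p>0$, the variety $G/Q$ has a Frobenius splitting compatible with all Schubert varieties.
\end{itemize}
As the root system is reduced, (B) determines the bonds, and they do not depend on $\K$.

Fix $\tau\in W/W_Q$. Put $A:=\{\sigma\mid\sigma\leq\tau\}$ and $R:=R(\tau)$, with graded pieces $R_d$ and field of fractions $F$. Let $e_\sigma$, $\sigma\in A$, be the standard basis of $\Q^A$. For $\ua=\sum\ua(\sigma)e_\sigma$ set
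\[
\supp\ua:=\{\sigma\mid\ua(\sigma)\neq0\},\qquad\deg\ua:=\sum\ua(\sigma),\qquad\wt\ua:=\sum\ua(\sigma)\sigma(\lambda).
\]
Fix also an arbitrary \emph{linearization} $\leq^t$, that is, a total order on $A$ refining the Bruhat order. It orders $\Q^A$ lexicographically: a non-zero vector is positive if its coefficient at the $\leq^t$--largest element of its support is positive.

\subsection{The valuation of a chain}\label{sub:chain}
Let $\fC:\tau=\tau_r\gtrdot\cdots\gtrdot\tau_0=\ide$ be a maximal chain in $A$, and put $\hat X(\tau_{-1}):=\{0\}$. Let $\nu_j$ be the order of vanishing along $\hat X(\tau_{j-1})\subset\hat X(\tau_j)$ and let $b_j:=\nu_j(f_{\tau_j})$; thus $b_0=1$. Let $N$ be the least common multiple of all bonds in $A$. For $g\in F^*$ set $g_r:=g$ and, for $j=r,\ldots,0$,
\[
a_j:=\frac{\nu_j(g_j)}{N^{r-j}\,b_j},\qquad h_j:=\frac{g_j^N}{f_{\tau_j}^{N\nu_j(g_j)/b_j}},\qquad g_{j-1}:=h_j|_{\hat X(\tau_{j-1})}.
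\]
Each $g_{j-1}$ is a non-zero rational function, since $\nu_j(h_j)=0$. The formula $\V_\fC(g):=\sum_ja_je_{\tau_j}$ defines a group homomorphism $F^*\to\Q^\fC\subseteq\Q^A$. Three properties can be read off from the definition.

\begin{itemize}
\item[(V1)] If $a_r=\cdots=a_{j+1}=0$, then $g$ restricts step by step to a non-zero rational function $\bar g$ on $\hat X(\tau_j)$, and $g_j=\bar g^{N^{r-j}}$. Hence $b_ja_j=\nu_j(\bar g)\in\Z$.
\item[(V2)] If $g\in R$ does not vanish identically on $\hat X(\tau_j)$, then $a_r=\cdots=a_{j+1}=0$ and $\V_\fC(g)$ depends only on the restriction of $g$ to $\hat X(\tau_j)$. For example, $\V_\fC(f_{\tau_j})=e_{\tau_j}$.
\item[(V3)] Restricting step by step down to the origin defines a place $\ev_\fC:F\to\K\cup\{\infty\}$, with value $\infty$ if a pole is met. By (V1), $\V_\fC(g)$ is positive, zero or negative according as $\ev_\fC(g)$ is $0$, lies in $\K^*$, or is $\infty$. In particular $\V_\fC$ is a valuation.
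\end{itemize}

\subsection{The quasi-valuation}\label{sub:quasi}
For $g\in R\setminus\{0\}$ let $\V(g):=\min_\fC\V_\fC(g)$, the minimum for $\leq^t$ over all maximal chains. The \emph{fan of monoids} $\Gamma$ is the image of $\V$. We put $\Gamma_\fC:=\Gamma\cap\Q^\fC$ and write $\Gamma_d$ for the set of elements of degree $d$ in $\Gamma$. The stratification is \emph{normal} if $\Z\Gamma_\fC\cap\Q^\fC_{\geq0}=\Gamma_\fC$ for all $\fC$. It is \emph{balanced} with respect to a family of linearizations if they all give the same $\Gamma$.

\begin{lemma}\label{lem:basic}
Let $g\in R\setminus\{0\}$ and $\ua=\V(g)$. Then $\ua\in\Q^A_{\geq0}$, and $\V_\fD(g)=\ua$ for every maximal chain $\fD\supseteq\supp\ua$.
\end{lemma}

\begin{proof}
Choose $\fC$ with $\V_\fC(g)=\ua$. Suppose that $g_j$ is regular, with $j\geq1$, and let $\kappa\lessdot\tau_j$. Compare $\fC$ with a chain that follows $\fC$ down to $\tau_j$ and then passes to $\kappa$. Minimality gives $\nu_{\tau_j,\kappa}(g_j)/b_{\tau_j,\kappa}\geq\nu_j(g_j)/b_j$. So $h_j$ has no pole along any divisor and is regular by (A), and then so is $g_{j-1}$. By induction all $g_j$ are regular, whence all $a_j\geq0$.

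Both $\fC$ and $\fD$ contain $\tau$ and $\ide$. Let $\tau_j>\tau_i$ be consecutive elements of $\fC\cap\fD$, and suppose that both chains reach $\tau_j$ with the same function $g_j$. Since $a_k=0$ for $i<k<j$, the function $g_i$ is the restriction of $h_j^{N^{j-i-1}}$. So the regular function $h_j$ is non-zero on $\hat X(\tau_i)$, and hence on every $\hat X(\eta)$ with $\tau_i\leq\eta\leq\tau_j$. The procedure along $\fD$ therefore produces the same $a_j$ and $h_j$, then zero coefficients until $\tau_i$, and then the same $g_i$. By induction $\V_\fD(g)=\ua$.
\end{proof}

It follows that $\Gamma_\fC$ is a monoid. Indeed, if $\V(g),\V(h)\in\Gamma_\fC$, then $\fC$ realizes the minimum for both $g$ and $h$, so $\V(gh)=\V(g)+\V(h)$.

\begin{coro}\label{cor:count}
The character of $R_d$ is $\sum_{\ua\in\Gamma_d}e^{-\wt\ua}$. In particular $\dim R_d=|\Gamma_d|$.
\end{coro}

\begin{proof}
A sum of functions with distinct values is non-zero, and its value is the least of them. Suppose that $\V(g)=\V(h)=\ua$. Take $\fC\supseteq\supp\ua$ and put $c:=\ev_\fC(g/h)$, which lies in $\K^*$ by Lemma~\ref{lem:basic}. If $g\neq ch$, then $\V_\fC(g-ch)>^t\ua$, so the same lemma excludes equality in $\V(g-ch)\geq^t\ua$. By Gaussian elimination, each weight space of $R_d$ has a basis with distinct values.

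If $g\in R_d$ has weight $\mu$ and $\V_\fC(g)=\ua$, then $h_0$ has degree $N^{r+1}(d-\deg\ua)$ and weight $N^{r+1}(\mu+\wt\ua)$. Both are zero, because $h_0$ is defined and non-zero at the origin. So the above bases together form a basis of $R$ with distinct values. These values exhaust $\Gamma$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:restrict}
If $g\in f_\sigma R$ does not vanish identically on $\hat X(\sigma)$, then $\V(g)$ depends only on the restriction of $g$ to $\hat X(\sigma)$. Moreover $\V(f_\sigma)=e_\sigma$.
\end{lemma}

\begin{proof}
By (V2) it suffices to show that a chain $\fD\not\ni\sigma$ cannot realize the minimum. Let $\eta$ be the least element of $\fD$ with $g|_{\hat X(\eta)}\neq0$. Then $\eta>\sigma$, since $f_\sigma$ divides $g$. The leading coefficient of $\V_\fD(g)$ sits at $\eta$ and is positive. For $\fC\ni\sigma$ the vector $\V_\fC(g)$ is supported on elements $\leq\sigma$, so it is smaller.
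\end{proof}

\section{Roots of extremal functions}

A sequence $\sigma=\sigma_0\gtrdot\sigma_1\gtrdot\cdots\gtrdot\sigma_k=\kappa$, $k\geq0$, is called an \emph{$n$--chain} from $\sigma$ to $\kappa$ if the positive integer $n$ divides all its bonds.

\begin{proposition}\label{prop:root}
If there is an $n$--chain from $\sigma$ to $\kappa$, then $f_\sigma/f_\kappa$ is an $n$--th power in the function field $\K(X(\sigma))$.
\end{proposition}

\begin{proof}
We use induction on $\dim X(\sigma)$, and may assume $\sigma\neq\kappa$. Choose a simple reflection $s=s_\alpha$ with $s\sigma<\sigma$, and let $P_\alpha$ be the corresponding minimal parabolic subgroup. Put $m_\eta:=\langle\eta(\lambda),\alpha^\vee\rangle$. Then $s\eta<\eta$ if and only if $m_\eta<0$, and in that case $b_{\eta,s\eta}=-m_\eta$.

We first move the chain. Let $\eta\gtrdot\eta'$ and $s\eta<\eta$. The lifting property of the Bruhat order gives $\min(\eta',s\eta')\leq s\eta$. So either $\eta'=s\eta$, or $s\eta'<\eta'$ and $s\eta\gtrdot s\eta'$; in the second case $b_{s\eta,s\eta'}=b_{\eta,\eta'}$ by (B). Going down the given chain, we find two possibilities.
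\begin{itemize}
\item We have $s\sigma_i<\sigma_i$ for all $i$, and $s\sigma_0\gtrdot\cdots\gtrdot s\sigma_k$ is an $n$--chain.
\item For some $i$, the sequence $s\sigma_0\gtrdot\cdots\gtrdot s\sigma_{i-1}=\sigma_i\gtrdot\cdots\gtrdot\sigma_k$ is an $n$--chain. Then $n$ divides $m_{\sigma_i}=b_{\sigma_{i-1},\sigma_i}$. By (B) all the $m_{\sigma_j}$ are congruent modulo $n$, so $n$ divides $m_\sigma$ and $m_\kappa$. If $m_\kappa<0$, we can therefore append $\kappa\gtrdot s\kappa$.
\end{itemize}
Thus one of the following holds:
\begin{itemize}
\item[(a)] $m_\kappa<0$, and there is an $n$--chain from $s\sigma$ to $s\kappa$;
\item[(b)] $m_\kappa\geq0$, $n$ divides $m_\sigma$, and there is an $n$--chain from $s\sigma$ to $\kappa$.
\end{itemize}

The product map $P_\alpha\times^BX(s\sigma)\to X(\sigma)$ is birational. So the two standard charts of $P_\alpha/B\cong\mathbb P^1$ give two birational maps $\mathbb A^1\times X(s\sigma)\to X(\sigma)$,
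\[
\psi_+(c,[v])=[u_\alpha(c)\,\dot s\,v],\qquad\psi_-(c,[v])=[u_{-\alpha}(c)\,v].
\]
Here $u_{\pm\alpha}$ are the root subgroups and $\dot s\in G$ represents $s$. No weight of $V(\lambda)$ is longer than $\lambda$. Hence, if $m_\eta\leq0$, no $\eta(\lambda)-i\alpha$ with $i>0$ is a weight, and $f_\eta$ is $u_\alpha$--invariant. Likewise $f_\eta$ is $u_{-\alpha}$--invariant if $m_\eta\geq0$. We compute up to non-zero constants, which are $n$--th powers.

In case (a) both $f_\sigma$ and $f_\kappa$ are $u_\alpha$--invariant, so
\[
\psi_+^*(f_\sigma/f_\kappa)=f_{s\sigma}/f_{s\kappa}.
\]
In case (b) the function $f_\kappa$ is $u_{-\alpha}$--invariant. The weights occurring in a vector $v\in\hat X(s\sigma)$ are obtained from $s\sigma(\lambda)$ by adding positive roots. The only such weight in $\sigma(\lambda)+\Z\alpha$ is $s\sigma(\lambda)$ itself, as the others would be longer than $\lambda$. Hence $f_\sigma(u_{-\alpha}(c)v)=c^{-m_\sigma}f_{s\sigma}(v)$ and
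\[
\psi_-^*(f_\sigma/f_\kappa)=c^{-m_\sigma}\,f_{s\sigma}/f_\kappa.
\]
In both cases the right-hand side is an $n$--th power by induction.
\end{proof}

\begin{coro}\label{cor:twostep}
If there is an $n$--chain from $\sigma\in A$ to $\kappa$, then $e_\sigma+e_\kappa+\frac1n(e_\sigma-e_\kappa)\in\Gamma$.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:root} and (A), the function $f_\sigma f_\kappa^{n-1}$ has an $n$--th root in $R(\sigma)$. Lift it to $y\in R$. Then $(f_\sigma y)^n$ and $f_\sigma^{n+1}f_\kappa^{n-1}$ agree on $\hat X(\sigma)$, and Lemma~\ref{lem:restrict} gives
\[
n\V(f_\sigma y)=\V(f_\sigma^{n+1}f_\kappa^{n-1})=(n+1)e_\sigma+(n-1)e_\kappa.\qedhere
\]
\end{proof}

\section{LS-paths as values}

We keep the notation of Section~\ref{sub:chain} for a maximal chain $\fC$.

\begin{definition}
The \emph{LS-lattice} of $\fC$ is
\[
\LS_\fC:=\Big\{\sum_{j=0}^ra_je_{\tau_j}\in\Q^\fC\ \Big|\ b_j(a_r+\cdots+a_j)\in\Z\text{ for }j=0,\ldots,r\Big\}.
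\]
Put $\LS^+_\fC:=\LS_\fC\cap\Q^\fC_{\geq0}$. An \emph{LS-path} is an element of $\LS^+:=\bigcup_\fC\LS^+_\fC$, and $\LS^+_d$ is the finite set of LS-paths of degree $d$.
\end{definition}

\subsection{Two consequences of the roots}
Corollary~\ref{cor:twostep} bounds $\Gamma_\fC$ from both sides.

\begin{lemma}\label{lem:lattice}
We have $\V_\fC(F^*)=\LS_\fC$ and $\Gamma_\fC\subseteq\LS^+_\fC$.
\end{lemma}

\begin{proof}
Put $w_0:=e_{\tau_0}$ and $w_j:=(e_{\tau_j}-e_{\tau_{j-1}})/b_j$ for $j\geq1$. These vectors form a basis of $\LS_\fC$, because $\sum a_je_{\tau_j}=\sum b_j(a_r+\cdots+a_j)w_j$. The group $\V_\fC(F^*)$ contains the $e_{\tau_j}$, and it contains $\Gamma_\fC$ by Lemma~\ref{lem:basic}. So it contains the $w_j$, by Corollary~\ref{cor:twostep}. Conversely, (V1) shows that any of its elements can be reduced to $0$ by subtracting integer multiples of $w_r,\ldots,w_0$ in turn. The second claim now follows from Lemma~\ref{lem:basic}.
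\end{proof}

\begin{lemma}\label{lem:multiples}
If $\ua\in\LS^+_\fC$, then $q\ua\in\Gamma_\fC$ for all sufficiently large integers $q$.
\end{lemma}

\begin{proof}
We may assume $\ua\neq0$. Let $\sigma_1>\cdots>\sigma_m$ be its support and put $c_i:=\ua(\sigma_1)+\cdots+\ua(\sigma_i)$, so that
\[
\ua=\sum_{i<m}c_i(e_{\sigma_i}-e_{\sigma_{i+1}})+c_me_{\sigma_m}.
\]
Let $n_i$ be the denominator of $c_i$. By the definition of $\LS_\fC$, the number $c_m$ is an integer and the part of $\fC$ from $\sigma_i$ to $\sigma_{i+1}$ is an $n_i$--chain. By Corollary~\ref{cor:twostep},
\[
\uu_i:=e_{\sigma_i}+e_{\sigma_{i+1}}+\tfrac1{n_i}(e_{\sigma_i}-e_{\sigma_{i+1}})\in\Gamma_\fC\qquad(i<m).
\]
Choose integers $0\leq k_i<n_i$ with $qc_i-k_i/n_i\in\Z$. Then $q\ua-\sum k_i\uu_i$ is an integer combination of $e_{\sigma_1},\ldots,e_{\sigma_m}$. Its coefficients are positive for large $q$, since the $k_i$ are bounded. As the monoid $\Gamma_\fC$ contains the $\uu_i$ and the $e_{\sigma_i}$, it contains $q\ua$.
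\end{proof}

\subsection{Division by the characteristic}
This is the step in which the splitting is used.

\begin{lemma}\label{lem:frobenius}
Let $\K$ have characteristic $p>0$. If $\ua\in\LS_\fC$ and $p\ua\in\Gamma$, then $\ua\in\Gamma$.
\end{lemma}

\begin{proof}
By (A), the splitting in (C) gives maps $R_{pd}\to R_d$. Extend them by zero in the degrees prime to $p$. The result is an additive map $\varphi:R\to R$ with
\[
\varphi(1)=1,\qquad\varphi(g^ph)=g\,\varphi(h),
\]
which preserves the ideal of each $\hat X(\sigma)$, $\sigma\in A$, and the ideal of the origin. So $\varphi$ induces such a map on each $R(\sigma)$, and the $p$--th root map on $\K$. Extend these maps to the fields of fractions by $\varphi(g/h):=\varphi(gh^{p-1})/h$. This formula shows that $\varphi$ preserves the local ring at each step of a maximal chain $\fD$ and commutes with the restriction. Therefore
\begin{equation}\label{eq:ev}
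\ev_\fD(\varphi(g))=\ev_\fD(g)^{1/p}\qquad\text{whenever }\ev_\fD(g)\neq\infty.
\end{equation}

Take $x\in R$ with $\V(x)=p\ua$. We claim that $y:=\varphi(x)$ has value $\ua$.

By Lemma~\ref{lem:basic} we have $\V_\fC(x)=p\ua$, and by Lemma~\ref{lem:lattice} there is $z\in F^*$ with $\V_\fC(z)=\ua$. So $\ev_\fC(x/z^p)\in\K^*$. Since $\varphi(x/z^p)=y/z$, equation \eqref{eq:ev} gives $\ev_\fC(y/z)\in\K^*$. Thus $y\neq0$ and $\V_\fC(y)=\ua$.

Now let $\fD$ be any maximal chain. Since $\varphi(x/y^p)=1$, equation \eqref{eq:ev} gives $\ev_\fD(x/y^p)\neq0$. By (V3) this means $p\V_\fD(y)\geq^t\V_\fD(x)$, and $\V_\fD(x)\geq^tp\ua$. Hence $\V(y)=\ua$.
\end{proof}

\subsection{The fan of monoids}
The theorem of Chiriv\`i, Fang and Littelmann now follows.

\begin{theorem}\label{thm:main}
For every algebraically closed field $\K$ and every linearization $\leq^t$ we have $\Gamma=\LS^+$. The Seshadri stratification of $X(\tau)$ is normal, and it is balanced with respect to the family of all linearizations.
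\end{theorem}

\begin{proof}
Lemma~\ref{lem:lattice} gives $\Gamma\subseteq\LS^+$.

Suppose that $\K$ has characteristic $p>0$, and let $\ua\in\LS^+_\fC$. By Lemma~\ref{lem:multiples} we have $p^k\ua\in\Gamma$ for some $k$. Applying Lemma~\ref{lem:frobenius} $k$ times, we get $\ua\in\Gamma$. So $\Gamma=\LS^+$, and $\dim R_d=|\LS^+_d|$ by Corollary~\ref{cor:count}.

Over any field, $R_d$ is isomorphic to the image of the linear map
\[
\mathrm{Sym}^d(V(\lambda)^*)\longrightarrow\K[t_\beta\mid\beta>0],\qquad P\longmapsto P\Big(\prod_{\beta>0}u_\beta(t_\beta)\,v_\tau\Big).
\]
Here the positive roots $\beta$ are taken in a fixed order, and $v_\tau$ generates the weight space of weight $\tau(\lambda)$ in $V_\Z(\lambda)$. In a basis of $V_\Z(\lambda)$, the entries of $u_\beta(t)$ are polynomials in $t$ with integer coefficients. So $\dim R_d$ is the rank over $\K$ of an integer matrix that does not depend on $\K$. We have just seen that its rank modulo $p$ is $|\LS^+_d|$. In characteristic zero we therefore have $|\Gamma_d|=\dim R_d\geq|\LS^+_d|$, and the inclusion $\Gamma_d\subseteq\LS^+_d$ is an equality for all $d$.

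The set $\LS^+$ does not involve $\leq^t$, so the stratification is balanced. Finally $\LS^+_\fC\subseteq\Gamma\cap\Q^\fC=\Gamma_\fC\subseteq\LS^+_\fC$. Thus $\Gamma_\fC$ is the set of non-negative vectors in a lattice, and the stratification is normal.
\end{proof}

The Demazure module $V(\lambda)_\tau$ is the linear span of $\hat X(\tau)$, so it is dual to $R_1$. With Corollary~\ref{cor:count} we recover the character formula of \cite{L2}.

\begin{coro}
In every characteristic, the character of $V(\lambda)_\tau$ is $\sum_{\ua\in\LS^+_1}e^{\wt\ua}$.
\end{coro}

\begin{conclusion}
In positive characteristic the proof exhibits a function of value $\ua$: apply $\varphi^k$ to a monomial in extremal functions and in lifts of the roots $(f_\sigma f_\kappa^{n-1})^{1/n}$. None of the choices depends on $\leq^t$, so the same function serves for all linearizations.

Two motives are given in \cite[Conclusion~5.5]{CFL2} for avoiding the character formula. The first is to obtain a geometric proof of that formula, which the corollary above provides. The second is to build a standard monomial theory without appeal to normality or to Frobenius splitting. The present argument does not achieve this, since it takes both as input.
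\end{conclusion}

\end{document}
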